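# Existence, anomalous modes and instability windows of vortex-bright states in spin-1 Bose-Einstein condensates at arbitrary density coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex-bright-vortex (VBV) and bright-vortex-bright (BVB) states of a two-dimensional trapped spin-1 condensate are studied analytically, for any repulsive density coupling $c_0$ and weak spin coupling $c_1$ of either sign. Both families are proved to exist for every vortex charge, on a quadratic Zeeman interval that is determined exactly as $c_1\to0$. They terminate on dark-bright stripes. For unit charge and every $c_0$, both contain spectrally stable states, with exactly one (BVB), two (antiferromagnetic VBV) or three (ferromagnetic VBV) anomalous modes. The VBV count is not universal: near the empty-core end it grows as $\ln c_0$, with an explicit coefficient. Oscillatory instabilities of VBV states are traced to spin-exchange resonances, whose number grows at least as $\sqrt{c_0}$, and their growth rates are derived.

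## I. Introduction

In a spinor condensate, the core of a vortex can be occupied by atoms in another magnetic sublevel [1]. Such filled vortices have been examined in several settings:

- binary mixtures, through weak-coupling expansions [2] and numerically [3,4];
- spin-1 gases at conserved magnetization [5];
- uniform spin-1 gases with a quadratic Zeeman (QZ) shift, which host elliptic [6] and nematic spin vortices [7].

Katsimiga *et al.* [8] computed VBV and BVB states of trapped antiferromagnetic (AF) sodium and ferromagnetic (FM) rubidium gases. Their Bogoliubov-de Gennes (BdG) spectra show stable QZ intervals interrupted by narrow instability windows. This evidence is numerical, and it leaves several features unexplained. The FM VBV state has three anomalous modes and the AF one has two. For charge two there are seven, where four were expected. The branches also end abruptly at small QZ shift.

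To our knowledge, these spin-1 states have no rigorous existence or stability theory. We give one that is nonperturbative in the density coupling and perturbative in the spin coupling. Its basis is that the two families solve the same stationary problem and differ in only one block of the BdG operator. That block is controlled by the levels of a single Schrödinger operator, and the level orderings we need can be proved at every interaction strength.

Section II sets up the model. Section III treats existence, anomalous modes and stability, and Sec. IV the instabilities. Section V summarizes and lists what remains open. Appendix A proves the level orderings, and Appendix B treats large systems with any charge.

## II. Vortex-bright states in the spinor system

### A. Mean-field equations

We use the oscillator units of Ref. [8]. The total density $n$ has unit integral, and $c_0>0$ and $c_1$ are proportional to the atom number. AF and FM gases have $c_1>0$ and $c_1<0$, respectively.

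In the Cartesian basis [1,6], $\Psi_{\pm1}=(\psi_x\pm i\psi_y)/\sqrt2$ and $\Psi_0=-i\psi_z$, the Gross-Pitaevskii equations are

$$i\partial_t\psi_j=[\mathcal H+q_j+(c_0+c_1)n]\psi_j-c_1A\bar\psi_j .\tag{1}$$

Here $\mathcal H=-\frac12\nabla^2+\frac12r^2$, $A=\sum_j\psi_j^2$, $q_x=q_y=q$ and $q_z=0$. The polarization is $P=\int(|\Psi_0|^2-|\Psi_1|^2-|\Psi_{-1}|^2)$. Integrals without a differential are over the plane.

### B. Ansatz and BdG approach

The states of interest have $\psi_y=0$, a vortex component $u$ of charge $S\ge1$ and a bright component $v$:

- VBV: $(\psi_x,\psi_z)=(u,v)$, and we set $p=-q$.
- BVB: $(\psi_x,\psi_z)=(v,u)$, and we set $p=q$.

After a shift of the chemical potential, both obey

$$Ku=c_1A\bar u,\qquad (K+p)v=c_1A\bar v,\qquad K=\mathcal H+(c_0+c_1)n-\mu .\tag{2}$$

Thus, **for all couplings, each VBV state at $(q,P)$ corresponds to a BVB state at $(-q,-P)$.** Solutions of Eq. (2) are the critical points of

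$$G=\int\Big[\bar u\mathcal Hu+\bar v\mathcal Hv+p|v|^2-\mu n+\frac{c_0}2n^2+2c_1(\operatorname{Im}\bar uv)^2\Big].$$

Since $n$ and $A$ are quadratic in $\psi_y$, the linearization of Eq. (1) splits exactly. The *binary block* acts on $(\delta u,\delta v)$ and is common to both families. The *magnetic block* acts on $w=\delta\psi_y$:

$$i\partial_tw=\mathcal Lw\equiv(K+p_*)w-c_1A\bar w,\tag{3}$$

with $p_*=0$ for VBV and $p_*=p$ for BVB.

Each block gives an eigenproblem $\mathcal MX=\Omega\sigma X$. Here $\mathcal M$ is self-adjoint with compact resolvent, and $\sigma=\pm1$ on particle and hole amplitudes. A mode has norm $\langle X,\sigma X\rangle$, and is *anomalous* if $\Omega>0$ and its norm is negative. *Stable* means that all $\Omega$ are real.

We use two standard facts.

**(K1)** If $\mathcal M-\omega\sigma\ge0$ for some real $\omega$, the block is stable, because a mode with nonreal frequency has zero norm and zero energy. If the inequality is strict, all frequencies are semisimple and their norms have the sign of $\Omega-\omega$.

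**(K2)** For invertible $\mathcal M$, the number of its negative eigenvalues equals the number of frequencies with $\operatorname{Im}\Omega>0$ plus the number of its negative directions on the real root spaces [9]. Real frequencies of definite norm stay real under small perturbations. Hence a stable, semisimple block with invertible $\mathcal M$ remains stable if no anomalous mode shares its frequency with a positive-norm mode of the same symmetry.

Analytic perturbation theory is used as in Ref. [10]. "Small $c_1$" means $0<|c_1|<\varepsilon$, where $\varepsilon$ may depend on $c_0$, $S$ and the position on the branch.

## III. Static properties of VBV and BVB excitations

### A. Existence and deformations

For a vortex fraction $\eta\in[0,1]$, consider

$$H=-\tfrac12\nabla^2+W,\qquad W=\tfrac12r^2+c_0n_0,\qquad n_0=\eta f^2+(1-\eta)g^2 .$$

Let $H_\ell$ be its radial part at angular momentum $\ell$. Denote the levels by $E_{\ell,k}$, $k\ge0$, and the normalized eigenfunctions by $\varphi_{\ell,k}$. We write $E_\ell=E_{\ell,0}$ and impose self-consistency:

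$$f=\varphi_{S,0}>0,\qquad g=\varphi_{0,0}>0.\tag{4}$$

Set $\Delta=E_S-E_0$. At $c_1=0$, the pair

$$u=\sqrt\eta\,fe^{iS\theta},\qquad v=\sqrt{1-\eta}\,g\tag{5}$$

solves Eq. (2) with $\mu=E_S$ and $p=\Delta$.

**Theorem 1.** *Let $c_0>0$ and $S\ge1$.*

*(a) Problem (4) has a unique solution. It is analytic in $\eta\in[0,1]$ and in $c_0$, and $\Delta'(\eta)>0$.*

*(b) For $0<\eta<1$, the state (5) continues analytically to small $c_1$ at $p=\Delta(\eta)$. This gives a VBV state at $q=-\Delta(\eta)$ and a BVB state at $q=\Delta(\eta)$, with $P=\pm(1-2\eta)+O(c_1)$, respectively.*

*(c) For small $c_1$, lowering $p$ does not bring this branch to the vortex-free state. It ends at $p=\Delta(0)+O(c_1)$ on a dark-bright stripe, where $u$ has $S$ nodal diameters and population $C|c_1|+O(c_1^2)$ with $C>0$.*

*Proof.* (a) Existence follows by minimizing the energy at fixed component masses. At $\eta=0$ or $1$, the empty orbital is defined by Eq. (4).

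Uniqueness is the convexity argument familiar from density-matrix functionals [11]. Given two solutions, use the orbitals of each as trial functions in the potential of the other. Adding the inequalities with weights $\eta$ and $1-\eta$ gives $c_0\int(n_0-\tilde n_0)^2\le0$.

Next linearize Eq. (4), with $\delta f\perp f$ and $\delta g\perp g$. Pairing the equations with $\eta\,\delta f$ and $(1-\eta)\delta g$ yields

$$\frac1{c_0}\int\delta W^2+2\eta\langle\delta f,(H_S-E_S)\delta f\rangle+2(1-\eta)\langle\delta g,(H_0-E_0)\delta g\rangle=\delta\eta\,\delta\Delta .$$

If $\delta\eta=0$, then $\delta W=0$ and hence $\delta f=\delta g=0$. The linearization is Fredholm of index zero, so the analytic implicit function theorem applies, also at the endpoints. If $\delta\eta=1$, the left side is positive, since $\delta W=0$ would force $f^2=g^2$.

(b) Restrict $u$ to angular harmonics in $S+2S\mathbb Z$ and $v$ to harmonics in $2S\mathbb Z$, with real radial coefficients. Equation (2) preserves this class. At $c_1=0$ the second variation of $G$ is

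$$\langle\delta u,(H-E_S)\delta u\rangle+\langle\delta v,(H-E_0)\delta v\rangle+\frac{c_0}2\int\delta n^2 .\tag{6}$$

Each term is nonnegative in the class. The first two vanish only for $\delta u\in\operatorname{span}(fe^{\pm iS\theta})$ and $\delta v\propto g$. Then $\delta n$ is a combination of the independent functions $f^2$, $f^2\cos2S\theta$ and $g^2$. So (6) is positive definite, and the implicit function theorem applies, with $\mu$ fixed by normalization.

The correction is $O(c_1)$ in the supremum norm, so $u$ keeps its winding on any fixed circle. The first-order correction to $n$ contains only the harmonics $0$ and $\pm2S$.

(c) At $\eta=0$ the kernel of (6) in the class is $\delta u=f(X\cos S\theta+iY\sin S\theta)$, with $X,Y$ real. Lyapunov-Schmidt reduction at unit norm gives an analytic energy. It is even in $X$ and in $Y$, by $u\to-u$ and complex conjugation. Up to a constant it equals

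$$\tfrac12[\Delta(0)-p](X^2+Y^2)+c_1\Lambda Y^2+\alpha_1(X^2+Y^2)^2+\alpha_2(X^2-Y^2)^2+\dots,$$

where $\Lambda=\int f^2g^2$. The omitted terms are cubic in $(X^2,Y^2,c_1,p-\Delta(0))$.

The quartic part is the minimum over $\delta v$ of the last two terms of (6), with $\delta n=|\delta u|^2+2g\operatorname{Re}\delta v$ and $\int\delta n=0$. Its radial and $\cos2S\theta$ parts decouple and neither can vanish, so $\alpha_1,\alpha_2>0$.

Critical points with $XY\ne0$ therefore form a unique analytic family $(X^2,Y^2)$, increasing in $p$. At $c_1=0$ it is the family (5), with $X^2=Y^2$. To leading order,

$$X^2-Y^2=c_1\Lambda/4\alpha_2 .$$

As $p$ decreases, $Y$ vanishes first if $c_1>0$, and $X$ if $c_1<0$. There $u$ is real or purely imaginary, and symmetry forces $S$ nodal diameters. The population is as stated, with $C=\Lambda/8\alpha_2$. ∎

Part (c) offers a mechanism for the polarization jumps of Ref. [8], since the vortex branch ends while its population is still finite. From now on, $\eta$ labels the QZ shift through $|q|=\Delta(\eta)$.

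### B. Antiferromagnetic and ferromagnetic anomalous modes

Let $\nu(\eta)$ be the number of levels of $H$ below $E_S$, with multiplicity. Call $\eta$ *resonant* if

$$E_{\ell,k}+E_{\ell',k'}=2E_S,\qquad \ell+\ell'\in2S\mathbb Z,\tag{7}$$

for a pair of levels other than $(\pm S,0)$.

**Theorem 2.** *Let $c_0>0$, $S\ge1$ and $0<\eta<1$, and let $c_1$ be small.*

*(a) The magnetic block of the BVB state is stable and has no anomalous mode.*

*(b) If $\eta$ is not resonant, the magnetic block of the VBV state is stable. It has exactly $\nu$ anomalous modes for $c_1>0$ and $\nu+1$ for $c_1<0$. Their frequencies are $E_S-E_{\ell,k}+O(c_1)$ and, for the extra FM mode,*

$$\Omega_{\rm soft}=|c_1|\,\eta\int f^4+O(c_1^2).\tag{8}$$

*(c) For $S=1$ only finitely many $\eta$ are resonant.*

*Proof.* Equation (2) gives $\mathcal L\psi_x=0$. Hence the linearized magnetization, proportional to $\operatorname{Im}\langle\psi_x,w\rangle$, is conserved, and it vanishes for modes with $\Omega\ne0$. The nonzero frequencies are therefore those of $\mathcal L$ compressed to the complex orthogonal complement of $\psi_x$.

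(a) At $c_1=0$ this compression is $H-E_0>0$ on $g^\perp$. Positivity persists, and (K1) applies.

(b) At $c_1=0$ the compression is $H-E_S$ on $u^\perp$. It has $\nu$ negative levels, and its kernel is $\mathbb C\bar u$, the orbital of opposite circulation. Since $K\bar u=c_1\bar Au$, for complex $z$

$$\operatorname{Re}\langle z\bar u,\mathcal L(z\bar u)\rangle=c_1\operatorname{Re}\Big(|z|^2\!\int\bar Au^2-\bar z^2\!\int Au^2\Big)=c_1|z|^2\eta^2\!\int f^4+O(c_1^2).$$

Projecting $\bar u$ onto $u^\perp$ changes this by $O(c_1^2)$. The kernel thus becomes a real mode of frequency (8), whose energy has the sign of $c_1$.

Rotation by $\pi/S$ commutes with $\mathcal L$. A hole amplitude in level $(\ell,k)$ therefore meets only particle amplitudes with $\ell+\ell'\in2S\mathbb Z$, and their frequencies coincide only if (7) holds. Otherwise the $\nu$ anomalous modes persist. Together with the soft mode for $c_1<0$, they and their mirror images exhaust the negative index, and (K2) gives stability.

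(c) For $S=1$ one level in (7) must have $\ell=0$, so both have even $\ell$. By Lemma A(ii), no such pair satisfies (7) at $\eta=0$. The levels are analytic on $[0,1]$, and only finitely many are low enough to take part. ∎

A magnetic mode changes $|\Psi_{\pm1}|^2$ by $\mp\operatorname{Im}(\bar uw)$ and leaves $|\Psi_0|^2$ unchanged at linear order. Its pattern has $2|S-\ell|$ lobes. This agrees with the near-zero FM modes of Ref. [8], which have four lobes for $S=1$ and eight for $S=2$.

For $S=2$, four further modes reported there leave $\Psi_0$ unaffected. They fit the levels $(0,0)$, $(0,1)$ and $(\pm1,0)$, which accounts for the seven modes as $4+1$ magnetic and two binary.

### C. Stable configurations

Let $S=1$, and define the detunings

$$D_{\ell,k}=E_{\ell,k}-E_S-\Delta .$$

By Lemma A, $D_{2,0}$ and $D_{0,1}$ are positive at $\eta=0$ and negative at $\eta=1$. Let $\eta_1\in(0,1)$ be the first zero of their minimum.

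**Theorem 3.** *For $S=1$ and small $c_1$ of either sign, both the VBV and the BVB state are stable in each of the following cases.*

*(a) $c_0>0$ is arbitrary and $0<\eta<\eta_1$, apart from finitely many values, none below $1/2$.*

*(b) $c_0$ lies outside a discrete subset of $(0,\infty)$, and $\eta<1$ is close enough to $1$.*

*(c) $\eta\in(0,1)\setminus\{1/2,2/3\}$ is arbitrary and $c_0$ is small enough.*

*In case (a) with $\eta<1/2$, and in case (c), the total number of anomalous modes is exactly one for BVB, two for AF VBV and three for FM VBV.*

*Proof.* In all three cases $\eta$ is nonresonant: by the definition of $\eta_1$, by Theorem 2(c), and by Eq. (11) below, respectively. In (a) and (c), $\nu=1$. It remains to treat the binary block.

At $c_1=0$ it splits into sectors $m\in\mathbb Z$. Let $(a,b)$ be the particle and hole amplitudes of $\delta u$, and $(c,d)$ those of $\delta v$. The form of $\mathcal M-\omega\sigma$ is

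$$\begin{aligned}F_m(\omega)={}&\langle a,(H_{1+m}-E_1-\omega)a\rangle+\langle b,(H_{1-m}-E_1+\omega)b\rangle\\&+\langle c,(H_m-E_0-\omega)c\rangle+\langle d,(H_m-E_0+\omega)d\rangle\\&+c_0\int\big|\sqrt\eta f(a+b)+\sqrt{1-\eta}\,g(c+d)\big|^2 .\end{aligned}\tag{9}$$

Sector $-m$ mirrors sector $m$, with opposite frequencies and norms. For $c_1\ne0$ the parity of $m$ is still conserved.

*Even sectors.* Here $F_m(0)\ge0$, and the kernel consists of the two phase modes. For $c_1\neq0$, global phase and spatial rotation still give two independent zero modes. So $\mathcal M\ge0$ persists, and (K1) applies.

*A nonresonance criterion.* For odd $|m|\ge3$ we have $F_m(0)>0$, so these sectors have no anomalous modes. Suppose sector $1$ has an anomalous mode whose frequency $\omega$ satisfies

$$0<\omega\le\Delta,\qquad \omega<\min(E_2,E_{0,1})-E_1.\tag{10}$$

Then no other odd sector contains $\omega$. For $|m|\ge3$ this follows from $F_m(\omega)>0$.

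For $m=-1$, suppose a mode $X$ had frequency $\omega$, and let $Y$ be the mirror image of the anomalous mode. Then $F_{-1}(\omega)\le0$ on their span, and some nonzero vector in that span has $a\perp g$. On this vector all five terms of (9) are nonnegative, so all vanish. This forces $a=b=d=0$ and then $c=0$, a contradiction.

*(a)* Since $D_{2,0}>0$, all terms of $F_1(\Delta)$ are nonnegative. Its kernel is spanned by

$$Z=(0,\sqrt{1-\eta}\,g,-\sqrt\eta f,0),\qquad\langle Z,\sigma Z\rangle=2\eta-1 .$$

This is the generator of the known rotation that mixes the two components at equal couplings [12].

For $\eta\ne1/2$, it follows that $F_1(\omega)>0$ for $\omega$ slightly to one side of $\Delta$. By (K1), sector $1$ is stable and its frequencies have definite norm. Every anomalous mode lies in this sector and satisfies (10).

For $\eta<1/2$, $F_1(0)$ is negative on $Z$ and positive on $\{b\perp g\}$. It is therefore invertible, with exactly one negative direction. Being analytic in $\arcsin\sqrt\eta$, it is invertible for all but finitely many $\eta$. Now (K2) applies.

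*(b)* We adapt the ground-state substitution used for translations of Ginzburg-Landau vortices [13] to the dipole (Kohn) mode. At $\eta=1$, write $\mu=E_1$. This mode has frequency $1$, norm $4$ and $(a,b)=(-a_K,b_K)$, where

$$a_K=f/r-f'+rf,\qquad b_K=f/r+f'+rf .$$

Both functions are positive by Lemma A(iv). Substituting $a=-a_K\alpha$ and $b=b_K\beta$ turns the $(a,b)$ part of $F_1(1)$ into

$$\int\Big[\tfrac12a_K^2|\alpha'|^2+\tfrac12b_K^2|\beta'|^2+c_0f^2a_Kb_K|\alpha-\beta|^2\Big].$$

The $(c,d)$ part is positive because $\Delta>1$, by Lemma A(iii). Hence $F_1(\omega_0)>0$ for some $\omega_0$ just below $1$. Comparing centrifugal terms gives $F_m(\omega_0)\ge F_1(\omega_0)$ for odd $|m|\ge3$.

Anomalous frequencies thus lie below $\omega_0$, and all positive-norm frequencies outside sector $-1$ lie above it. The only possible obstruction to (K2) is $\Omega_i+\Omega_j=0$ for two negative-norm frequencies of sector $1$, with $i=j$ allowed.

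These frequencies are analytic in $c_0$, since the problem is definite. As $c_0\to0$ they tend to $1,-1,-1,-3,\dots$. First-order perturbation theory gives $1-c_0/8\pi+O(c_0^2)$ for the first, as recalled in (c), and $-1+O(c_0^2)$ for the next two. So no sum vanishes identically, and the obstruction occurs only on a discrete set of $c_0$. Off this set, (K2) covers small changes of both $\eta$ and $c_1$.

*(c)* As $c_0\to0$, sector $1$ has frequencies of both norms only near $\Omega=1$, where two norms are positive and one is negative. Skryabin [2] computed these three frequencies. With equal couplings and in our units, his Eq. (27) and the dipole mode give

$$1,\qquad \Delta=1-\frac{(1-\eta)c_0}{4\pi},\qquad 1-\frac{c_0}{8\pi},$$

up to $O(c_0^2)$. The first has positive norm and the second has norm $2\eta-1$. The anomalous mode is therefore the lowest of the three.

To the same order, Gaussian integrals give $E_2-E_1=1-(2-\eta)c_0/16\pi$ and $E_{0,1}-E_1=1-\eta c_0/8\pi$. So (10) holds, and (K2) applies. Finally,

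$$D_{2,0}=\frac{(2-3\eta)c_0}{16\pi}+O(c_0^2),\qquad D_{0,1}=\frac{(2-3\eta)c_0}{8\pi}+O(c_0^2).\quad∎\tag{11}$$

## IV. Oscillatory instabilities along the branches

When $D_j=0$ for a level $j=(\ell,k)$ with $\ell\in2S\mathbb Z$, spin exchange can resonantly create a pair of $\psi_y$ atoms in the orbitals $g$ and $\varphi_j$. The amplitude is $c_1\Gamma_j$, where

$$\Gamma_{2S,k}=\eta\int f^2g\,\varphi_{2S,k},\qquad\Gamma_{0,k}=(1-\eta)\int g^3\varphi_{0,k},$$

and $\Gamma_j=0$ for other $\ell$.

**Theorem 4.** *(a) Let $S\ge1$. Suppose that at $\eta_*\in(0,1)$ exactly one level $j$ with $\ell\in2S\mathbb Z$, up to the sign of $\ell$, has $D_j=0$. Suppose that $D_j$ changes sign and $\Gamma_j\ne0$. Then for small $c_1$ the VBV branch has an oscillatory instability window near $\eta_*$, with*

$$\operatorname{Im}\Omega=\sqrt{c_1^2\Gamma_j^2-\tfrac14(D_j-D_*)^2}+o(c_1),\qquad D_*=O(c_1).\tag{12}$$

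*(b) Let $S=1$ and let $c_0>0$ be arbitrary. The VBV branch has an oscillatory instability window, with growth rate of order $|c_1|$, for all small $c_1$ of at least one sign. This holds for both signs unless $D_{2,0}$ and $D_{0,1}$ have a common zero at which only one changes sign. For small $c_0$ it holds for both signs, near $P=-1/3$.*

*Proof.* Project Eq. (3), in the symmetry class $2S\mathbb Z$, onto the frequencies near $\Delta(\eta_*)$. At $c_1=0$ this space is spanned by the hole amplitude $g$ and the resonant particle amplitudes. In a $\sigma$-orthonormal basis, the frequency matrix minus $\Delta(\eta)$ is

$$\begin{pmatrix}0&0\\0&\operatorname{diag}D_j\end{pmatrix}+c_1\begin{pmatrix}b_0&\Gamma^\dagger\\-\Gamma&B\end{pmatrix}+o(c_1)\tag{13}$$

as $(\eta,c_1)\to(\eta_*,0)$, with $b_0$ real and $B$ Hermitian.

(a) The level $(-2S,k)$ decouples at this order, because its $\Gamma$ vanishes and the first-order density has no harmonic $4S$. The remaining $2\times2$ matrix gives Eq. (12). Since $D_j$ changes sign, it attains the value $D_*$.

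(b) Let $\eta_*$ be the infimum of the set where $\min(D_{2,0},D_{0,1})<0$. Only $(\pm2,0)$ and $(0,1)$ can be resonant there, and at least one detuning vanishes to odd order.

Both overlaps are nonzero. The integrand of $\Gamma_{2,0}$ is positive. If $r_0$ is the node of $\varphi_{0,1}$, orthogonality gives

$$\int g^3\varphi_{0,1}=\int[g^2-g(r_0)^2]\,g\,\varphi_{0,1},$$

whose integrand has one sign by Lemma A(i).

Choose a resonant detuning $D$ with the highest order of vanishing, and put $D=c_1\tau$ with $\tau\neq0$ fixed. Detunings of lower order have $|D_j/c_1|\to\infty$ and decouple by a Schur complement. Those of equal order have $D_j/D\to s_j>0$, since all are nonnegative to the left of $\eta_*$. After division by $c_1$, matrix (13) reduces to

$$T(\tau)=\begin{pmatrix}b_0&\Gamma^\dagger\\-\Gamma&B+\tau s\end{pmatrix},\qquad s=\operatorname{diag}s_j>0,\quad\Gamma\ne0 .$$

We claim that $T(\tau)$ has a nonreal eigenvalue for some real $\tau$. Take $\operatorname{Im}\tau>0$. An eigenvector $(\xi_0,\xi)$ with eigenvalue $z$ has $\xi\ne0$ and satisfies

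$$\operatorname{Im}z\,(|\xi|^2-|\xi_0|^2)=\operatorname{Im}\tau\,\langle\xi,s\xi\rangle>0 .$$

So no eigenvalue is real. As $\tau\to i\infty$, exactly one lies in the lower half plane, namely $z=b_0+\Gamma^\dagger s^{-1}\Gamma/\tau+O(\tau^{-2})$. It therefore defines an analytic function on the whole upper half plane.

For this eigenvalue $|\xi|<|\xi_0|$, so $|z-b_0|<|\Gamma|$. If the claim failed, $\operatorname{Im}z$ would be a bounded, strictly negative harmonic function with zero boundary values, which is impossible.

Nonreal eigenvalues thus occur on an open set of real $\tau$, and they persist for small $c_1$. If $D$ has odd order, every $\tau$ is attained for both signs of $c_1$. If it has even order, each $\tau\neq0$ is attained for one sign. For small $c_0$, Eq. (11) shows that both zeros are simple and close to $\eta=2/3$. ∎

By Theorem 2(a), BVB states have none of these windows. This fits the long uninterrupted interval of BVB stability found in Ref. [8].

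## V. Conclusions and future perspectives

For weak spin coupling, we have proved that VBV and BVB states of every charge exist at every density coupling, and that both unit-charge families contain stable states. The additional FM anomalous mode is the counter-circulating orbital, whose energy has the sign of $c_1$. The magnetic instabilities are spin-exchange resonances and affect only VBV states.

Appendix B shows that the picture changes with system size. Combined with Theorem 3(b), it gives stable unit-charge VBV states with arbitrarily many anomalous modes.

Several questions remain open:

- Our bound on $|c_1|$ is not explicit, so the comparisons with the sodium and rubidium data of Ref. [8] are qualitative.
- We have not decided the stability of the binary block in the middle of the branch for general $c_0$, or for $S\ge2$.
- We have not shown that every resonance counted in Theorem 5 meets the hypotheses of Theorem 4(a).
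- Nonlinear and dissipative dynamics are not addressed.

## Appendix A: Ordering of the mean-field levels

**Lemma A.** *For every $c_0>0$:*

*(i) For all $\eta$ and $S$, $\chi=f/g$ is increasing and $g$ is nonincreasing.*

*(ii) At $\eta=0$, $D_{2S,0}>0$. If $S=1$, also $D_{0,1}>0$.*

*(iii) At $\eta=1$ and $S=1$, $\max(E_2,E_{0,1})-E_1<1<\Delta$.*

*(iv) At $\eta=1$ and $S=1$, $a_K>0$ and $b_K>0$ for $r>0$.*

*Proof.* (i) The eigenvalue equations give $(rg^2\chi')'=r(S^2/r^2-2\Delta)fg$. The right side changes sign once, from positive to negative, and $rg^2\chi'$ vanishes at both ends. Thus $\chi'>0$.

If $g'>0$ on a maximal interval $(r_0,r_1)$, the equation for $g$ gives $W(r_0)\ge E_0\ge W(r_1)$. But $g$, $f=\chi g$ and hence $W$ increase on that interval, a contradiction.

(ii) Put $h=-g'/(rg)\ge0$ and $U=c_0g^2$. Differentiating $rh'+2h-r^2h^2=2(E_0-W)$ gives

$$(r^3g^2h')'=2r^3g^2\Phi,\qquad\Phi=h^2+2hU-1,\qquad\Phi'=2(h+U)h'-4rh^2U .$$

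Suppose $h'<0$ on a maximal interval starting at $r_0\ge0$. Then $\Phi(r_0)\le0$ and $\Phi$ decreases, so $r^3g^2h'$ is negative and decreasing. The interval is then unbounded and $h\to-\infty$, contradicting $h\ge0$. Hence $h$ is nondecreasing. It is not constant, since $U$ is not.

The function $\zeta=\chi/r^S$ obeys $(r^{2S+1}g^2\zeta')'=2r^{2S+1}g^2(Sh-\Delta)\zeta$. As in (i), this implies $\zeta'\le0$, so $0<\chi'\le S\chi/r$. Consequently

$$(H_{2S}-E_0-2\Delta)(g\chi^2)=g\,(S^2\chi^2/r^2-\chi'^2)\ge0,$$

and the right side is not identically zero. Pairing with $\varphi_{2S,0}$ proves $D_{2S,0}>0$.

For $D_{0,1}$ we use a Stein-kernel estimate of the type in Ref. [14]; related bounds for radial log-concave measures appear in Ref. [15]. Set

$$m_2=\int r^2g^2,\qquad \mathcal T(r)=\int_r^\infty(s^2-m_2)g(s)^2\,s\,ds\ge0 .$$

The function $\frac12m_2r^2g^2-\mathcal T$ vanishes at both ends and has derivative $r^3g^2(1-m_2h)$. Since $h$ is nondecreasing, it is nonnegative.

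The ratio $y=\varphi_{0,1}/g$ obeys $(rg^2y')'=-2\lambda rg^2y$, with $\lambda=E_{0,1}-E_0$. As $y$ has one node, $y'$ has one sign. Multiplying by $r^2-m_2$ and integrating by parts gives

$$\lambda\int_0^\infty \mathcal Ty'\,dr=\int_0^\infty r^2g^2y'\,dr,$$

so $\lambda\ge2/m_2$. The trial function $rg$ for $H_1$ gives $\Delta<1/m_2$. Hence $\lambda>2\Delta$.

(iii) Write $\mu=E_1$ and $m_2=\int r^2f^2$. By the virial identity, $m_2$ equals the energy per particle, so $m_2>2$. Since $(H_2-\mu)(rf)=f/r-f'$, the trial function $rf$ gives $E_2-\mu\le2/m_2<1$.

Now put $\zeta=f/r$ and $I=\int\zeta^2$. Then

$$(H_0-\mu)\zeta=\zeta'/r,\qquad(H_0-\mu)(rf)=-f'-f/r .$$

Define $J=-\langle\zeta,(H_0-\mu)\zeta\rangle$. Pair the first equation with $\zeta+r\zeta'$. The interaction term is a total derivative, and we obtain

$$J=\tfrac12\Big(1+\int\zeta'^2\Big)\ge\tfrac12(1+I^2)\ge I .$$

The first inequality is the uncertainty relation. Equality throughout would require $m_2=2$, so $\Delta\ge J/I>1$.

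On the span of $\zeta$ and $rf$, the form of $H_0-\mu-1$ has the matrix

$$-\begin{pmatrix}J+I&1+I\\1+I&m_2\end{pmatrix}.$$

It is negative definite, because $J+I\ge(1+I)^2/2$ and $m_2>2$. Therefore $E_{0,1}<\mu+1$.

(iv) We have $\zeta''+3\zeta'/r=2(W-\mu)\zeta$, and $W$ increases wherever $\zeta$ does. The argument in (i) gives $\zeta'\le0$, so $a_K=rf-r\zeta'>0$.

Evaluating the equation for $f$ at its maximum shows that $c_0f^2<\mu$. Hence

$$(b_Ke^{-r^2/2})'=-2(\mu-c_0f^2)fe^{-r^2/2}<0 .$$

Since $b_Ke^{-r^2/2}\to0$ at infinity, $b_K>0$. ∎

## Appendix B: Larger systems and higher charge

The inverse-square tail of a vortex is known to bind a geometric ladder of states. This has been found for fermions [16], for impurities, including finite-size estimates [17], and for core waves [18]. Here the ladder consists of anomalous modes, and we count it in the harmonic trap with a bounded error.

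**Theorem 5.** *Fix $S\ge1$ and let $c_0\to\infty$. For $\eta$ close enough to $1$, depending on $c_0$,*

$$\nu=\frac{\ln c_0}{2\pi}\sum_{|\ell|<S}\sqrt{S^2-\ell^2}+O(1).\tag{14}$$

*Moreover, at least $C_S\sqrt{c_0}$ distinct values of $\eta$ are resonant, with $C_S>0$.*

*Proof.* Take $\eta=1$ and $\mu=E_S$. Moving $\eta$ slightly changes $\nu$ by at most $2S-1$. All constants below depend only on $S$.

*The profile.* It obeys $\frac12\nabla^2f=(c_0f^2-\rho)f$, where $\rho=\mu-r^2/2-S^2/2r^2$. Thus $c_0f^2\le\rho$ at local maxima of $f$, and $c_0f^2\ge\rho$ at local minima. Since $\rho$ is unimodal, so is $f$, and $c_0f^2<\mu$. At least half of the norm lies in $r^2\le4\mu$, which gives $\mu^2\ge c_0/8\pi$.

Let $r_-=L/\sqrt\mu$ and $r_+=\sqrt\mu/2$, with $L$ a large constant. Around any point with $r_-\le r\le r_+$, take a disk of radius $r_-/2$. On it $\rho\ge\mu/2$, and the Dirichlet ground state $\phi$ of $-\frac12\nabla^2$ has eigenvalue at most $\mu/4$.

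At the minimum of $f/\phi$, the equation then gives $c_0f^2\ge\mu/4$. The value of $f$ at the center is no smaller. Hence

$$\mu/4\le c_0f^2\le\mu\quad\text{on }[r_-,r_+].$$

Normalization now shows that $\mu$ is comparable to $\sqrt{c_0}$. By unimodality, $\ln f$ has bounded total variation on this interval.

*Counting levels.* Only $|\ell|<S$ contributes to $\nu$. By Sturm's theorem, each sector contributes the number of zeros of the regular solution $fy$ of $(H_\ell-\mu)(fy)=0$. With $t=\ln r$ and $\kappa=\sqrt{S^2-\ell^2}$,

$$(f^2y_t)_t+\kappa^2f^2y=0.\tag{15}$$

The Prüfer angle, defined by $\tan\Theta=\kappa y/y_t$, obeys $\Theta_t=\kappa+(\ln f)_t\sin2\Theta$. So $[r_-,r_+]$ contains

$$\frac\kappa\pi\ln\frac{r_+}{r_-}+O(1)=\frac{\kappa}{2\pi}\ln c_0+O(1)$$

zeros. Each remaining region contains $O(1)$ zeros:

- For $r<r_-$, compare with the Bessel function $J_0(\sqrt{2\mu}\,r)$.
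- The interval $[r_+,\sqrt{2\mu}]$ has bounded length in $t$. Where $f$ is monotone, $\Theta_t\le\kappa$ on alternate quadrants, so zeros are at least $\pi/2\kappa$ apart.
- For $r>\sqrt{2\mu}$ we have $W>\mu$, so there is at most one zero.

Summing over $\ell$ proves Eq. (14).

*Counting resonances.* Take the solution of Eq. (15) with $\kappa^2=S^2/2$ that vanishes at $r_-$. By the same Prüfer estimate, its next zero lies below $L'r_-$ for a constant $L'$. Using $fy$ between these zeros as a trial function for $H_0$ gives

$$\Delta\ge S^2/(2L'r_-)^2\ge C\mu .$$

On $[\sqrt\Delta/2,\sqrt\Delta]$ we have $W+2S^2/r^2\le\mu+3\Delta/4$ for large $\mu$. Dirichlet bracketing then yields at least $C'\Delta$ levels with $D_{2S,k}<0$ at $\eta=1$.

By Lemma A(ii), all these detunings are positive at $\eta=0$, so each vanishes in between. Radial levels are simple, so different $k$ vanish at different $\eta$. ∎
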